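\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\Cl}{\mathcal C_n}
\newcommand{\HC}{\mathcal H_n}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Kt}{\widetilde K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Binomial factors of spin Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a spin Kostka polynomial is divisible by an explicit product
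$(1+t)(1+t^2)\cdots(1+t^r)$ and that the quotient has non-negative integer
coefficients. We prove a similar factorization of the spin $q,t$-Kostka
polynomials. In both cases our binomials are exactly those which divide the
polynomial for the given shape and for all shapes dominating it. The
factorizations come from a free action of an exterior algebra of Dirac
operators on multiplicity spaces for the Hecke-Clifford algebra.
\end{abstract}

\keywords{Spin Kostka polynomials, Schur $Q$-functions, Macdonald polynomials,
Hecke-Clifford algebra, Dirac operators, Hilbert schemes}

\maketitle

\section{Introduction}

\subsection{}
Wan and Wang \cite{WW} defined the spin Kostka polynomials by expanding Schur
$Q$-functions into Hall-Littlewood functions:
\[
Q_\xi(z)=\sum_\mu K^-_{\xi\mu}(t)P_\mu(z;t).
\]
Their main theorem \cite[Theorem A]{WW} states, among other things, that
\begin{equation}\label{eq:WW}
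\begin{gathered}
2^{-\ell(\xi)}K^-_{\xi\mu}(t)\in\Z_+[t],\qquad
K^-_{\xi\mu}(-1)=2^{\ell(\xi)}\delta_{\xi\mu},\\
K^-_{(n)\mu}(t)=t^{n(\mu)}\prod_{i=1}^{\ell(\mu)}(1+t^{1-i}).
\end{gathered}
\end{equation}
They also realized these polynomials as graded multiplicities for the
Hecke-Clifford algebra, and introduced a two-parameter version
$K^-_{\xi\mu}(q,t)$.

Jing and Liu \cite{JL1} found a recursion for $K^-_{\xi\mu}(t)$ and showed that
it need not be palindromic. More recently \cite{JL2} they constructed a spin
charge statistic with generating function $K^-_{\xi\mu}(t)$, together with a
method for passing from formulas for Kostka polynomials to formulas for their
spin analogues. Positive formulas for the ordinary $q,t$-Kostka polynomials, to
which this method applies, appear in the preprints \cite{Pr1,Pr2}.

Our aim is to show that the three statements \eqref{eq:WW} are instances of one
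stronger positivity property, which also holds with two parameters. To our
knowledge it has not been observed before, even for the single factor $1+t$. We
work over $\C$.

\subsection{}
Let $\mc P_n$ and $\mc{SP}_n$ be the sets of partitions and of strict
partitions of $n\ge1$, with the dominance order $\le$. For $i\ge1$, let
$m_i(\mu)$ be the multiplicity of $i$ in $\mu$. Given $k\ge1$, cut $\mu$ into
the blocks $\mu[j]=(\mu_{(j-1)k+1},\dots,\mu_{jk})$ and put
\[
\mu^{(k)}=\big(|\mu[1]|,|\mu[2]|,\dots\big)\in\mc P_n .
\]
For $\xi\in\mc{SP}_n$ and $\mu\in\mc P_n$, the integers $k\ge1$ such that
\[
\xi\not\le\mu^{(k)}\qquad\text{or}\qquad m_i(\mu)\ge2k\ \text{ for some }i
\]
form an interval $\{1,\dots,r\}$, possibly empty. We denote its length by
$r(\xi,\mu)$. Explicitly, if $h_j$ is the least $h$ with
$\mu_1+\dots+\mu_h\ge\xi_1+\dots+\xi_j$, then
\[
r(\xi,\mu)=\max\Big\{\Big\lfloor\frac{m_i(\mu)}2\Big\rfloor,\
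\Big\lfloor\frac{h_j-1}{j}\Big\rfloor\ \Big|\ i\ge1,\ 1\le j\le\ell(\xi)\Big\}.
\]
Write $(t;t)_m=(1-t)\cdots(1-t^m)$ and $b_\mu(t)=\prod_{i\ge1}(t;t)_{m_i(\mu)}$.

\begin{thma}
Let $\xi\in\mc{SP}_n$, $\mu\in\mc P_n$, $r=r(\xi,\mu)$ and $k\ge1$.
\begin{enumerate}
\item There is a polynomial $L_{\xi\mu}(t)\in\Z_+[t]$ such that
\[
K^-_{\xi\mu}(t)=2^{\ell(\xi)}(1+t)(1+t^2)\cdots(1+t^r)\,L_{\xi\mu}(t).
\]
\item The binomial $1+t^k$ divides $K^-_{\eta\mu}(t)$ for all strict
$\eta\ge\xi$ if and only if $k\le r$.
\item Let $\zeta$ be a primitive $2k$th root of unity, and suppose that
$m_i(\mu)<2k$ for all $i$. Then $\mu^{(k)}$ is strict, and
\[
K^-_{\mu^{(k)}\mu}(\zeta)=b_\mu(\zeta)\prod_{j\ge1}
\frac{\zeta^{n(\mu[j])}\,(\zeta;\zeta)_k}
{(\zeta;\zeta)_{k-\ell(\mu[j])}\;b_{\mu[j]}(\zeta)}\ne0 .
\]
\end{enumerate}
\end{thma}

Part (1) contains the first statement in \eqref{eq:WW}. For $\xi\ge\mu$ we have
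$r\ge1$ exactly when $\xi\ne\mu$, so the second statement is the case $k=1$ of
(1) and (3). In general $r\ge\lfloor(\ell(\mu)-1)/\ell(\xi)\rfloor$. For
$\xi=(n)$ we have $r=\ell(\mu)-1$ and $K^-_{(n)\mu}(1)=2^{\ell(\mu)}$. So
$L_{(n)\mu}$ is a monomial, which is the third statement up to a power of $t$.
Part (1) also shows that the spin charge of \cite{JL2} is equidistributed
modulo $2^j$ on marked shifted tableaux of shape $\xi$ and weight $\mu$
whenever $2^{j-1}\le r$.

\subsection{}
Let $(a,b)\in\Z_+^2$ be nonzero. Remove the first $a$ rows and the first $b$
columns from the diagram of $\mu$, do the same to what is left, and continue.
The numbers of cells removed at the successive steps form a partition
$\mu^{(a,b)}$ of $n$. For instance $\mu^{(k,0)}=\mu^{(k)}$, and $\mu^{(1,1)}$
lists the diagonal hook lengths of $\mu$. Let $F(\xi,\mu)$ be the set of
nonzero $(a,b)\in\Z_+^2$ which satisfy at least one of the following
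conditions:
\begin{itemize}
\item[(F1)] $\xi\not\le\mu^{(a,b)}$;
\item[(F2)] $b=0$ and $m_i(\mu)\ge2a$ for some $i$;
\item[(F3)] $a=0$ and $m_i(\mu')\ge2b$ for some $i$.
\end{itemize}
Each condition forces $(a+1,b+1)$ to be a cell of $\mu$, so $F(\xi,\mu)$ is
finite.

\begin{thmb}
Let $\xi\in\mc{SP}_n$ and $\mu\in\mc P_n$.
\begin{enumerate}
\item There is a polynomial $L_{\xi\mu}(q,t)\in\Z_+[q,t]$ such that
\[
K^-_{\xi\mu}(q,t)=2^{\ell(\xi)}\prod_{(a,b)\in F(\xi,\mu)}(t^a+q^b)\cdot
L_{\xi\mu}(q,t).
\]
\item For nonzero $(a,b)\in\Z_+^2$, the binomial $t^a+q^b$ divides
$K^-_{\eta\mu}(q,t)$ for all strict $\eta\ge\xi$ if and only if
$(a,b)\in F(\xi,\mu)$.
\end{enumerate}
\end{thmb}

Part (2) of each theorem says that no larger set of binomials is possible among
those which grow with $\xi$. We do not determine all the binomial divisors of
every individual polynomial; see Section~\ref{sec:questions}.

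\subsection{}
Let $\Cl$ be the Clifford superalgebra with odd anticommuting generators
$c_1,\dots,c_n$, where $c_i^2=1$. Let $\HC=\Cl\rtimes\C S_n$ be the
Hecke-Clifford algebra, with simple supermodules $D^\xi$ for
$\xi\in\mc{SP}_n$. Let $R_\mu$ be the Garsia-Haiman module, a bigraded quotient
of $\C[x_1,y_1,\dots,x_n,y_n]$, and let $\mc B_\mu$ be the Springer fiber of
Jordan type $\mu$. Up to normalization, $K^-_{\xi\mu}(q,t)$ and
$K^-_{\xi\mu}(t)$ are the graded dimensions of
\[
M_{\xi\mu}=\Hom_{\HC}(D^\xi,\Cl\otimes R_\mu),\qquad
M^0_{\xi\mu}=\Hom_{\HC}\big(D^\xi,\Cl\otimes H^\bullet(\mc B_\mu)\big);
\]
see \cite[Proposition 4.6 and Theorem B]{WW}. Define $\gamma_i(v)=(-1)^{|v|}vc_i$
for homogeneous $v\in\Cl$. The \emph{Dirac operators}
\[
\partial_{a,b}=\sum_{i=1}^n\gamma_i\otimes x_i^ay_i^b,\qquad(a,b)\ne(0,0),
\]
act on $M_{\xi\mu}$, where they anticommute and have square zero.

\begin{thmc}
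Let $\xi\in\mc{SP}_n$ and $\mu\in\mc P_n$.
\begin{enumerate}
\item $M_{\xi\mu}$ is a free module over the exterior algebra on the operators
$\partial_{a,b}$ with $(a,b)\in F(\xi,\mu)$.
\item $M^0_{\xi\mu}$ is a free module over the exterior algebra on the
operators $\partial_{k,0}$ with $1\le k\le r(\xi,\mu)$.
\end{enumerate}
\end{thmc}

For $\xi=(n)$ and $\mu=(1^n)$, this is essentially Solomon's theorem on
invariant differential forms \cite{So}. The operator $\partial_{1,0}$ is a
degenerate form of the Dirac operator of Barbasch, Ciubotaru and Trapa
\cite{BCT}, and Ciubotaru and He \cite{CH} used the Dirac index to relate Green
polynomials at $-1$ to spin representations. The role of repeated parts at
roots of unity is familiar from the work of Lascoux, Leclerc and Thibon
\cite{LLT}.

The main step towards Theorem C is a bound on the Koszul homology of $R_\mu$
with respect to the sequence $(x_i^ay_i^b)_{1\le i\le n}$. For $(a,b)=(1,0)$
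such a bound was proved by Haiman \cite{Ha}, in order to identify the character
of $R_\mu$. We adapt his method to an arbitrary plane curve, which may be
singular or non-reduced.

\subsection{}
Section~\ref{sec:koszul} collects the background and proves the bound on Koszul
homology. Theorem C and the two factorizations are proved in
Section~\ref{sec:dirac}. Section~\ref{sec:opt} proves the remaining parts of
Theorems A and B, and closes with examples and open questions.

\section{Koszul homology of Garsia-Haiman modules}\label{sec:koszul}

In this section we recall the facts we need about symmetric functions and
Hilbert schemes. We then bound the $S_n$-types in the Koszul homology of
$R_\mu$.

\subsection{Basics on spin $q,t$-Kostka polynomials}

We use the notation of \cite{Mac} for symmetric functions in
$z=(z_1,z_2,\dots)$. Square brackets denote plethystic substitution, with
$Z=z_1+z_2+\cdots$. For strict $\xi$, write
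\[
P_\xi=2^{-\ell(\xi)}Q_\xi=\sum_\la g_{\xi\la}s_\la .
\]
Then $g_{\xi\la}\in\Z_+$, $g_{\xi\xi}=1$, and $g_{\xi\la}=0$ unless $\la\le\xi$
\cite[III, \S8]{Mac}. Since $Q_\xi$ is a polynomial in the odd power sums, it
is fixed by $\omega$. Hence also $g_{\xi\xi'}=1$.

Let $K_{\la\mu}(q,t)$ be the $q,t$-Kostka polynomials, and let
\[
\Ht_\mu=\sum_\la t^{n(\mu)}K_{\la\mu}(q,t^{-1})s_\la
\]
be the modified Macdonald polynomial. Exchanging $q$ and $t$ takes $\Ht_\mu$ to
$\Ht_{\mu'}$. By \cite[\S4.3]{WW},
\[
K^-_{\xi\mu}(q,t)=2^{\ell(\xi)}\sum_\la g_{\xi\la}K_{\la\mu}(q,t),\qquad
K^-_{\xi\mu}(0,t)=K^-_{\xi\mu}(t).
\]
We put $\Kt^-_{\xi\mu}(q,t)=t^{n(\mu)}K^-_{\xi\mu}(q,t^{-1})$. This polynomial
is divisible by $1+t^aq^b$ if and only if $K^-_{\xi\mu}(q,t)$ is divisible by
$t^a+q^b$.

Let $\varphi$ be the ring homomorphism with $\varphi(p_m)=(1-(-1)^m)p_m$, and
let $H_\mu=\sum_\la K_{\la\mu}(t)s_\la$. By \cite[\S\S4.2--4.3]{WW},
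\begin{equation}\label{eq:phi}
\varphi(H_\mu)=\sum_{\xi}K^-_{\xi\mu}(t)P_\xi,\qquad
\varphi(\Ht_\mu)=\sum_{\xi}\Kt^-_{\xi\mu}(q,t)P_\xi .
\end{equation}

\subsection{Basics on Hilbert schemes}

Let $A=\C[x,y]$, and let $Y$ be the Hilbert scheme of ideals $I\subset A$ of
colength $n$. The isospectral Hilbert scheme is the reduced closed subscheme
$X\subset Y\times(\C^2)^n$ consisting of those $(I,v_1,\dots,v_n)$ for which
$v_1,\dots,v_n$ are the points of the support of $A/I$, listed with
multiplicity. The projection $\rho:X\to Y$ is finite and $S_n$-invariant. Put
$\mc E=\rho_*\mc O_X$, and write $\mc E(I)$ for the fiber at $I$. Let $I_\mu$
be the ideal spanned by the monomials $x^iy^j$ with $j\ge\mu_{i+1}$.

\begin{thm}[Haiman {\cite[\S3]{Ha}}]\label{thm:Haiman}
The variety $X$ is irreducible and Cohen-Macaulay of dimension $2n$, and
$\mc E$ is locally free of rank $n!$. The fiber $\mc E(I_\mu)$ is the
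Garsia-Haiman ring $R_\mu$. Its Frobenius series is $\Ht_\mu$, where $t$
records the degree in $x$ and $q$ the degree in $y$.
\end{thm}

In particular $R_\mu$ has no nonzero $S_n$-invariants of positive degree. The
part of $R_\mu$ of $y$-degree zero is isomorphic, as a graded
$\C[x_1,\dots,x_n]\rtimes S_n$-module, to $H^\bullet(\mc B_\mu)$, with each
$x_i$ in $H^2$ \cite{BG,GH}.

An ideal $I$ is \emph{curvilinear} if every local factor of $A/I$ has the form
$\C[w]/(w^m)$. We need the following theorem.

\begin{thm}[Brian\c con \cite{Br}]\label{thm:Briancon}
The ideals of colength $m$ supported at a given point of $\C^2$ form an
irreducible variety of dimension $m-1$, in which the curvilinear ideals are
dense.
\end{thm}

\subsection{A bound on Koszul homology}

Fix a nonconstant $f\in A$ and put $f_j=f(x_j,y_j)$. Let $Y_f\subset Y$ be the
closed set of ideals supported on the curve $f=0$. For $I\in Y_f$,
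multiplication by $f$ is nilpotent on $A/I$. We denote its Jordan type by
$J_f(I)$. For $f=x^ay^b$, the $j$th part of $\mu^{(a,b)}$ is the dimension of
$f^{j-1}(A/I_\mu)/f^j(A/I_\mu)$. Therefore
\begin{equation}\label{eq:Jordan}
J_{x^ay^b}(I_\mu)=\big(\mu^{(a,b)}\big)'.
\end{equation}

The group $S_n$ acts diagonally on the Koszul complex
$\bigwedge(\C^n)\otimes\mc E(I)$ of the sequence $f_1,\dots,f_n$, where $\C^n$
is the permutation module. Let $S^\la$ denote the Specht module.

\begin{prop}\label{prop:koszul}
Let $I\in Y_f$. If $S^\la$ occurs in the homology of the Koszul complex
$\bigwedge(\C^n)\otimes\mc E(I)$, then $\la\ge J_f(I)$.
\end{prop}

\begin{proof}
We first reduce to curvilinear ideals. By Theorem~\ref{thm:Briancon}, the
ideals in $Y_f$ with exactly $s$ points in their support form a set of
dimension at most $s+(n-s)$. So $\dim Y_f\le n$. The same theorem shows that
curvilinear ideals are dense in $Y_f$, hence in each of its irreducible
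components.

The zero scheme $V\subset X$ of $f_1,\dots,f_n$ has underlying set
$\rho^{-1}(Y_f)$, so its dimension is at most $n$. As $X$ is Cohen-Macaulay of
dimension $2n$, the $f_j$ form a regular sequence at each point of $V$, and $V$
is Cohen-Macaulay of pure dimension $n$. Consequently the Koszul complex
$\bigwedge(\C^n)\otimes\mc E$ is a locally free resolution of
$\mc N=\rho_*\mc O_V$. Moreover, every associated point of $\mc N$ is the
generic point of an $n$-dimensional component of $Y_f$. The $S^\la$-isotypic
summand $\mc N_\la$ is a subsheaf of $\mc N$, so $\Supp\mc N_\la$ is a union of
irreducible components of $Y_f$.

The $S^\la$-isotypic part of the homology in the statement is
$\Tor^{\mc O_Y}_\bullet(\mc N_\la,\C_I)$, where $\C_I$ is the residue field at
$I$. The hypothesis thus gives $I\in\Supp\mc N_\la$. Hence $I$ lies in the
closure of the set of curvilinear ideals in $\Supp\mc N_\la$. The condition
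$J_f(I)\le\la$ is closed on $Y_f$, because it consists of upper bounds for the
ranks of the powers of $f$. We may therefore assume that $I$ is curvilinear and
that $S^\la$ occurs in the fiber $\mc N(I)=\mc E(I)/(f_1,\dots,f_n)$.

Write $A/I=A_1\times\dots\times A_s$ with $A_i\cong\C[w]/(w^{n_i})$, and put
$d_i=\dim A_i/fA_i$. In $A_i$, the element $f$ is a unit times $w^{d_i}$. Its
Jordan type on $A_i$ is therefore the partition $\tau^i$ of $n_i$ into $d_i$
parts differing by at most one. This is the least partition of $n_i$ with at
most $d_i$ parts. We have $J_f(I)=\tau^1\cup\dots\cup\tau^s$.

Since $X$ is reduced, each map $(I,v_1,\dots,v_n)\mapsto(I,v_j)$ factors
through the universal subscheme of $Y\times\C^2$. So $\mc E(I)$ is a quotient
algebra of $(A/I)^{\otimes n}$. It is supported on those $n$-tuples in which
the $i$th point of the support occurs $n_i$ times. It follows that $\mc N(I)$
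is a quotient of
\[
\operatorname{ind}_{S_{n_1}\times\dots\times S_{n_s}}^{S_n}\
\bigotimes_{i=1}^s(A_i/fA_i)^{\otimes n_i}.
\]
By Schur-Weyl duality, $s_\la$ occurs in a product
$s_{\la^1}\cdots s_{\la^s}$ with $|\la^i|=n_i$ and $\ell(\la^i)\le d_i$. The
Littlewood-Richardson rule now gives
\[
\la\ge\la^1\cup\dots\cup\la^s\ge\tau^1\cup\dots\cup\tau^s=J_f(I).\qedhere
\]
\end{proof}

\section{Dirac operators and spin Kostka polynomials}\label{sec:dirac}

In this section we show that $\partial_{a,b}$ is acyclic on $M_{\xi\mu}$ for
every $(a,b)\in F(\xi,\mu)$. We then deduce Theorem C and the factorizations.

\subsection{The operators $\partial_{a,b}$}

The algebra $\HC$ acts on $\Cl\otimes R_\mu$, with $\Cl$ acting by left
multiplication and $S_n$ diagonally. Its finite dimensional supermodules are
semisimple, and $\Hom_{\HC}$ includes both even and odd homomorphisms. We use
two facts from \cite[\S3.2 and Proposition 4.6]{WW}. First, the restriction of
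$D^\xi$ to $S_n$ has Frobenius characteristic a positive multiple of $Q_\xi$.
As $g_{\xi\xi'}=1$, it contains $S^{\xi'}$. Second, the bigraded dimension of
$M_{\xi\mu}$ is
\begin{equation}\label{eq:dim}
\dim_{q,t}M_{\xi\mu}=2^{-\lfloor\ell(\xi)/2\rfloor}\,\Kt^-_{\xi\mu}(q,t).
\end{equation}

The operators $\gamma_i$ anticommute with left multiplication by every $c_j$.
They are permuted by $S_n$, and they satisfy
$\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. Hence $\partial_{a,b}$ is an
odd $\HC$-endomorphism of $\Cl\otimes R_\mu$ of bidegree $(a,b)$, and
\[
\partial_{a,b}\partial_{a',b'}+\partial_{a',b'}\partial_{a,b}
=-2\sum_{i=1}^nx_i^{a+a'}y_i^{b+b'}=0,
\]
since invariants of positive degree vanish in $R_\mu$. These operators act on
$M_{\xi\mu}$ by composition.

We call an operator of square zero \emph{acyclic} if its kernel equals its
image. By semisimplicity, $\partial_{a,b}$ is acyclic on $M_{\xi\mu}$ if and
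only if $D^\xi$ does not occur in the homology of $\partial_{a,b}$ on
$\Cl\otimes R_\mu$.

\subsection{Two criteria for acyclicity}

\begin{prop}\label{prop:F1}
If $\xi\not\le\mu^{(a,b)}$, then $\partial_{a,b}$ is acyclic on $M_{\xi\mu}$.
\end{prop}

\begin{proof}
Identify $\Cl$ with $\bigwedge(\C^n)$ as an $S_n$-module, by sending a product
of distinct generators to the corresponding wedge product. Then
$\gamma_i=\varepsilon_i-\iota_i$, where $\varepsilon_i$ and $\iota_i$ are
exterior multiplication and contraction by the $i$th basis vector. With
$f=x^ay^b$ we get $\partial_{a,b}=d^+-d^-$, where
\[
d^+=\sum_i\varepsilon_i\otimes f_i,\qquad d^-=\sum_i\iota_i\otimes f_i .
\]
Both commute with $S_n$, and $d^-$ is the Koszul differential.

Let $U$ be the $S^{\xi'}$-isotypic component of $\Cl\otimes R_\mu$. Conjugation
reverses the dominance order, so $\xi'\not\ge J_f(I_\mu)$ by
\eqref{eq:Jordan}. By Proposition~\ref{prop:koszul}, $d^-$ is acyclic on $U$.

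Let $v\in U$ be a nonzero vector killed by $\partial_{a,b}$, and let $v_p$ be
its nonzero component of lowest exterior degree $p$. The component of
$\partial_{a,b}v$ in degree $p-1$ is $-d^-v_p$, so $d^-v_p=0$. Thus $v_p=d^-w$
for some $w\in U$ of exterior degree $p+1$. The cycle $v+\partial_{a,b}w$ has
components only in degrees greater than $p$. Repeating this step, we find that
$v$ is a boundary.

So $S^{\xi'}$ does not occur in the homology of $\partial_{a,b}$. Since $D^\xi$
contains $S^{\xi'}$, it does not occur either.
\end{proof}

\begin{prop}\label{prop:F2}
If \textup{(F2)} or \textup{(F3)} holds, then $\partial_{a,b}$ is acyclic on
$\Cl\otimes R_\mu$, and hence on every $M_{\xi\mu}$.
\end{prop}

\begin{proof}
Exchanging $x$ and $y$ takes $I_\mu$ to $I_{\mu'}$, so it suffices to treat
(F2). Suppose that $m_c(\mu)=\mu'_c-\mu'_{c+1}\ge2a$. For $s\in\C$ put
\[
g_j(x)=\begin{cases}
x^{\mu'_j-2a}(x^{2a}-s),&1\le j\le c,\\
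x^{\mu'_j},&j>c.
\end{cases}
\]
Then $g_{j+1}$ divides $g_j$ for all $j$, so
\[
I(s)=\bigoplus_{j\ge1}y^{j-1}g_j(x)\,\C[x]
\]
is an ideal. The monomials outside $I_\mu$ form a basis of $A/I(s)$ for every
$s$. We obtain a morphism $\C\to Y$ with $I(0)=I_\mu$. The trace of $x^{2a}$ on
$A/I(s)$ is $2acs$.

On the reduced variety $X$, the function $\sum_ix_i^{2a}$ is the pullback of
the regular function $I\mapsto\operatorname{tr}(x^{2a}\mid A/I)$ on $Y$. The
pullback of $\mc E$ to our line is a free $\C[s]$-module, on which
$\sum_ix_i^{2a}$ therefore acts as $2acs$. Choose a basis of this module. Then
$\sum_i\gamma_i\otimes x_i^a$ becomes a matrix $T(s)$ with polynomial entries,
such that $T(0)=\partial_{a,0}$ and $T(s)^2=-2acs$. Differentiation at $s=0$
gives
\[
\partial_{a,0}\,T'(0)+T'(0)\,\partial_{a,0}=-2ac .
\]
Since $2ac\ne0$, every cycle of $\partial_{a,0}$ is a boundary.
\end{proof}

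\subsection{Freeness and factorization}

The next lemma goes back to Adams and Margolis \cite{AM}. We include the short
proof.

\begin{lem}\label{lem:free}
Let $M$ be a finite dimensional $\Z^2$-graded module over the exterior algebra
on homogeneous generators $\theta_1,\dots,\theta_s$ of pairwise distinct
degrees. If each $\theta_i$ is acyclic on $M$, then $M$ is free, with a
homogeneous basis.
\end{lem}

\begin{proof}
Lifting a homogeneous basis of $\overline M=M/\sum_i\theta_iM$ gives a
surjection from a free module onto $M$. So it is enough to prove that
$\dim M=2^s\dim\overline M$. We use induction on $s$, the case $s=0$ being
trivial.

Put $N=M/\theta_1M$. Acyclicity of $\theta_1$ means that it induces an
isomorphism $N\to\theta_1M$. This isomorphism anticommutes with $\theta_i$ for
$i\ge2$. Consider the long exact sequence of $\theta_i$-homology for
\[
0\to\theta_1M\to M\to N\to0 .
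\]
As $\theta_i$ is acyclic on $M$, the connecting map is an isomorphism. It
yields an automorphism of $H(N,\theta_i)$ of degree
$\deg\theta_i-\deg\theta_1\ne0$. Since $H(N,\theta_i)$ is finite dimensional,
it must vanish. The induction hypothesis now applies to $N$, and
$\dim M=2\dim N=2^s\dim\overline M$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (1) follows from Propositions~\ref{prop:F1} and \ref{prop:F2} and
Lemma~\ref{lem:free}.

The space $M^0_{\xi\mu}$ is the part of $M_{\xi\mu}$ of $y$-degree zero. The
operators $\partial_{k,0}$ preserve the $y$-degree, and $(k,0)\in F(\xi,\mu)$
exactly when $1\le k\le r(\xi,\mu)$. These operators are therefore acyclic on
$M^0_{\xi\mu}$, and Lemma~\ref{lem:free} gives (2).
\end{proof}

\begin{proof}[Proof of Theorems B(1) and A(1)]
By Theorem C(1) and \eqref{eq:dim},
\[
2^{-\ell(\xi)}\Kt^-_{\xi\mu}(q,t)
=\prod_{(a,b)\in F(\xi,\mu)}(1+t^aq^b)\cdot\widetilde L(q,t)
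\]
for a polynomial $\widetilde L$ with non-negative rational coefficients. The
left side lies in $\Z[q,t]$ and the product is invertible in $\Z[[q,t]]$, so
these coefficients are integers.

Replace $t$ by $t^{-1}$ and multiply by $t^{n(\mu)}$. We obtain the identity in
Theorem B(1), with $L_{\xi\mu}\in\Z_+[q,t^{\pm1}]$. No factor $t^a+q^b$ is
divisible by $t$, so $L_{\xi\mu}$ involves no negative power of $t$.

Finally set $q=0$. The factors with $b>0$ become powers of $t$, and those with
$b=0$ are $1+t,\dots,1+t^r$. This proves Theorem A(1).
\end{proof}

\section{Optimality of the factorizations}\label{sec:opt}

In this section we show that $t^a+q^b$ does not divide the polynomial of shape
$\mu^{(a,b)}$ unless (F2) or (F3) holds. This will complete the proofs of
Theorems A and B.

We order monomials in $z$ lexicographically. The leading term of $P_\xi$ is
$z^\xi$, which gives the following remark.
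\begin{equation}\label{eq:lead}
\begin{gathered}
\text{If $\textstyle\sum_{\xi\in\mc{SP}_n}\alpha_\xi P_\xi$ has leading term
$\alpha z^\eta$ with $\alpha\ne0$,}\\
\text{then $\eta$ is strict and $\alpha_\eta=\alpha$.}
\end{gathered}
\end{equation}

\subsection{Spin Kostka polynomials at roots of unity}

\begin{proof}[Proof of Theorem A(3)]
Since $H_\mu[(1-t)Z]=b_\mu(t)P_\mu(z;t)$, we have
\[
H_\mu[(1-t^k)Z]=b_\mu(t)\,P_\mu[(1+t+\dots+t^{k-1})Z;t].
\]
At $t=\zeta$ we have $t^k=-1$, so the substitution on the left becomes
$\varphi$. By \eqref{eq:phi},
\begin{equation}\label{eq:root}
\sum_\xi K^-_{\xi\mu}(\zeta)P_\xi
=b_\mu(\zeta)\,
P_\mu(z_1,\zeta z_1,\dots,\zeta^{k-1}z_1,\;z_2,\zeta z_2,\dots;\zeta).
\end{equation}

By the tableau formula \cite[III, \S5]{Mac}, the total degree of
$P_\mu(w_1,\dots,w_k,z;t)$ in $w_1,\dots,w_k$ is at most $|\mu[1]|$. The
component of that degree comes from the tableaux in which the first $k$ letters
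fill the first $k$ rows. The weights of these tableaux factor, and the
component equals
\[
P_{\mu[1]}(w_1,\dots,w_k;t)\,P_{(\mu_{k+1},\mu_{k+2},\dots)}(z;t).
\]
Iterating, we see that no monomial larger than $z^{\mu^{(k)}}$ occurs in
\eqref{eq:root}, and that the coefficient of $z^{\mu^{(k)}}$ is
\[
b_\mu(\zeta)\prod_{j\ge1}P_{\mu[j]}(1,\zeta,\dots,\zeta^{k-1};\zeta).
\]
For $\ell(\la)\le k$, we have by \cite[III, \S2, Example 1]{Mac}
\[
P_\la(1,t,\dots,t^{k-1};t)
=\frac{t^{n(\la)}(t;t)_k}{(t;t)_{k-\ell(\la)}\,b_\la(t)} .
\]
So the coefficient is the product in the statement. It is nonzero, because
$(\zeta;\zeta)_m\ne0$ for $m<2k$. Now apply \eqref{eq:lead}.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
If $\eta\ge\xi$, then $r(\eta,\mu)\ge r(\xi,\mu)$. So the divisibility for
$k\le r$ follows from part (1). If $k>r$, then $\xi\le\mu^{(k)}$ and
$m_i(\mu)<2k$ for all $i$. By part (3), the partition $\eta=\mu^{(k)}$ is
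strict and $1+t^k$ does not divide $K^-_{\eta\mu}(t)$.
\end{proof}

\subsection{Spin $q,t$-Kostka polynomials on the curve $t^aq^b=-1$}

We use a theorem of Carlsson, Nekrasov and Okounkov \cite{CNO}. The form below
is that of \cite[\S3]{CR}, with the parameter there replaced by $(uqt)^{-1}$.
For partitions $\mu$ and $\kappa$ of any sizes, put
\begin{align*}
N_{\mu\kappa}(u)&=
\prod_{(i,j)\in\mu}\big(1-u^{-1}t^{\mu'_j-i}q^{j-\kappa_i-1}\big)
\prod_{(i,j)\in\kappa}\big(1-u^{-1}t^{i-\kappa'_j-1}q^{\mu_i-j}\big),\\
w_\kappa&=\prod_{(i,j)\in\kappa}
\big(q^{\kappa_i-j}-t^{\kappa'_j-i+1}\big)
\big(t^{\kappa'_j-i}-q^{\kappa_i-j+1}\big).
\end{align*}

\begin{thm}[\cite{CNO,CR}]\label{thm:CNO}
For every partition $\mu$,
\[
\sum_{m\ge0}h_m\Big[\frac{(uqt-1)Z}{(1-q)(1-t)}\Big]\cdot\Ht_\mu[Z+1-u^{-1}]
=\sum_\kappa(uqt)^{|\kappa|}q^{n(\kappa')}t^{n(\kappa)}
\frac{N_{\mu\kappa}(u)}{w_\kappa}\,\Ht_\kappa[Z].
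\]
\end{thm}

\begin{prop}\label{prop:mixed}
Let $a,b\ge1$ and $\eta=\mu^{(a,b)}$. Then $\eta$ is strict, and $1+t^aq^b$
does not divide $\Kt^-_{\eta\mu}(q,t)$.
\end{prop}

\begin{proof}
Put $u=t^aq^b$. The group $\Z^2/\Z(2a,2b)$ is the product of $\Z$ and a finite
cyclic group, so it embeds in $\C^\times$. Hence there are
$t_0,q_0\in\C^\times$ such that $t_0^iq_0^j=1$ exactly when $(i,j)$ is an even
multiple of $(a,b)$. In particular $t_0^aq_0^b=-1$. No $w_\kappa$ vanishes at
$(q_0,t_0)$, since both coordinates of a nonzero multiple of $(a,b)$ are
nonzero and have the same sign.

Let $\nu$ be obtained from $\mu$ by removing the first $a$ rows and the first
$b$ columns, so that $\nu_i=\max(\mu_{i+a}-b,0)$. We make two claims.

\emph{If $\kappa\not\supseteq\nu$, then $N_{\mu\kappa}(u)=0$.} Take the largest
$i$ with $\kappa_i<\nu_i$, and let $j=\kappa_i+b+1$. Then $j\le\mu_{i+a}$,
while
\[
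\mu_{i+a+1}\le\nu_{i+1}+b\le\kappa_{i+1}+b<j .
\]
Thus $(i,j)\in\mu$ and $\mu'_j=i+a$. The factor of this cell in the first
product is $1-u^{-1}t^aq^b=0$.

\emph{The value of $N_{\mu\nu}(u)$ at $(q_0,t_0)$ is nonzero.} A factor
$1-u^{-1}t^cq^d$ vanishes there only if $(c,d)=m(a,b)$ with $m$ odd. In the
second product we have $c<0\le d$, because $\nu\subseteq\mu$, so this cannot
happen. In the first product $c\ge0$, so we would have $m\ge1$, together with
$\mu'_j=i+ma$ and $j=\nu_i+mb+1$. The first equation gives
\[
j\le\mu_{i+ma}\le\mu_{i+a}\le\nu_i+b,
\]
which contradicts the second.

The series on the left of Theorem~\ref{thm:CNO} has constant term $1$. By the
two claims, the component of lowest degree in $\Ht_\mu[Z+1-u^{-1}]$ is
therefore $\beta\Ht_\nu[Z]$, where $\beta$ is a rational function which is
defined and nonzero at $(q_0,t_0)$. By homogeneity,
\[
\Ht_\mu[(1-u^{-1})Z]
=\beta\,z_1^{|\mu|-|\nu|}\,\Ht_\nu[(1-u^{-1})(z_2+z_3+\cdots)]
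+\text{lower powers of }z_1 .
\]
Here $|\mu|-|\nu|=\eta_1$ and $\nu^{(a,b)}=(\eta_2,\eta_3,\dots)$. By
induction, the leading monomial of $\Ht_\mu[(1-u^{-1})Z]$ is $z^\eta$, and its
coefficient is nonzero at $(q_0,t_0)$.

At this point $u=-1$, so the substitution becomes $\varphi$. By
\eqref{eq:phi} and \eqref{eq:lead}, $\eta$ is strict and
$\Kt^-_{\eta\mu}(q_0,t_0)\ne0$. Since $1+t^aq^b$ vanishes at $(q_0,t_0)$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
If $\eta\ge\xi$, then $F(\eta,\mu)\supseteq F(\xi,\mu)$. So one implication
follows from part (1).

Suppose that $(a,b)\notin F(\xi,\mu)$, and put $\eta=\mu^{(a,b)}$. Then
$\eta\ge\xi$. We must show that $\eta$ is strict and that $t^a+q^b$ does not
divide $K^-_{\eta\mu}(q,t)$. For $a,b\ge1$ this is
Proposition~\ref{prop:mixed}. For $b=0$ it follows from Theorem A(3) on setting
$q=0$, because (F2) fails. The case $a=0$ reduces to the case $b=0$ by the
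identities $\Kt^-_{\eta\mu}(q,t)=\Kt^-_{\eta\mu'}(t,q)$ and
$\mu^{(0,b)}=(\mu')^{(b,0)}$.
\end{proof}

\subsection{Discussions and open questions}\label{sec:questions}

\begin{example}\label{ex:32}
For $\mu=(3,2)$, the factorizations of Theorem B are as follows.
\[
\begin{array}{c|c|c}
\xi&\prod_{(a,b)\in F(\xi,\mu)}(t^a+q^b)&L_{\xi\mu}(q,t)\\ \hline
(5)&(1+t)(1+q)(1+q^2)(t+q)&1\\
(4,1)&(1+t)(1+q)&(1+q+q^2)(1+qt)\\
(3,2)&1+q&(1+q)(1+qt)^2
\end{array}
\]
\end{example}

\begin{example}\label{ex:column}
For $\mu=(1^n)$ we have $r(\xi,\mu)=\max(\xi_1-1,\lfloor n/2\rfloor)$. In this
case $r$ is optimal for each individual $\xi$. Indeed, the numerator of the
product formula \cite[Theorem A(6)]{WW} for $K^-_{\xi(1^n)}(t)$ consists of a
power of $t$, factors $1-t^j$ with $1\le j\le n$, and factors $1+t^c$ with
$0\le c<\xi_1$. For $k>r$, none of them vanishes at a primitive $2k$th root of
unity.
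\end{example}

With one parameter, optimality for each individual $\xi$ fails in general. Take
$\xi=(4,3)$ and $\mu=(4,1,1,1)$, so that $r(\xi,\mu)=1$. Removing a common
first row divides a spin Kostka polynomial by $2$ \cite[\S3]{JL1}, and hence
\[
K^-_{\xi\mu}(t)=2K^-_{(3)(1^3)}(t)=4(1+t)(1+t^2).
\]
So the quantifier over $\eta$ in Theorem A(2) cannot be dropped. With two
parameters we know of no such example. The answer to the next question is
affirmative for $\xi=\mu^{(a,b)}$ by the proof of Theorem B(2), and in
Examples~\ref{ex:32} and \ref{ex:column}, but we have not been able to settle
it in general.

\begin{question}
If $t^a+q^b$ divides $K^-_{\xi\mu}(q,t)$, must $(a,b)$ belong to $F(\xi,\mu)$?
\end{question}

Our proof of positivity is not combinatorial. This suggests a second problem.

\begin{question}
Find a set of marked shifted tableaux of shape $\xi$ and weight $\mu$ whose
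generating function for the spin charge is $L_{\xi\mu}(t)$.
\end{question}

\end{document}
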